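\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NTP}{\textup{NTP}$_2$}
\newcommand{\TP}{\textup{TP}$_2$}
\newcommand{\BS}{\textup{BS}$_0$}

\begin{document}

\title[Nilpotency in NTP$_2$ and $k$-NIP structures]{A Dubnov-Ivanov-Nagata-Higman theorem for NTP$_2$ and $k$-NIP rings, Lie rings and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a uniformly locally nilpotent ring, Lie ring or group is nilpotent if its theory is \NTP, or $k$-NIP for some $k$. This covers rings of bounded nilexponent, $n$-Engel Lie rings of any characteristic, and locally nilpotent $n$-Engel groups. It follows that $\omega$-categorical \NTP{} or $k$-NIP groups are nilpotent-by-finite, as Krupi\'nski conjectured in the NIP case.
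\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
By the Dubnov-Ivanov-Nagata-Higman theorem \cite{Higman}, an associative algebra of characteristic $0$ satisfying $x^n=0$ is nilpotent. A general ring satisfying $x^n=0$ need not be nilpotent, but it is \emph{uniformly locally nilpotent}: its $d$-generated subrings are nilpotent of class bounded in terms of $d$. The same notion makes sense for Lie rings and groups. D'Elb\'ee, Davoust and Tindzogho Ntsiri \cite{DDT} proposed that in all three categories
\[
\text{a uniformly locally nilpotent structure with a tame theory is nilpotent.}\tag{$\dagger$}
\]
Their main theorem is $(\dagger)$ for NIP rings, and they extend it to $2$-NIP rings. They expect it to hold for \NTP{} rings and for $k$-NIP rings for every $k$. They also ask whether the Baldwin-Saxl condition on annihilators, which they call \BS, is enough.

Less was known in the other two categories. It is shown in \cite{DDT} that NIP $\omega$-categorical $n$-Engel Lie algebras of characteristic $p>n$ are nilpotent. D'Elb\'ee and Traustason \cite{DT} have since removed NIP from this statement and allowed $p=n$, keeping $\omega$-categoricity. For groups, $(\dagger)$ is known for stable theories \cite{DeW} and for simple theories \cite{Hempel20}, and the NIP case is left open in \cite{DDT}.

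The NIP case was open even for $\omega$-categorical groups, where $(\dagger)$ is an instance of Wilson's conjecture \cite{Wilson} that locally nilpotent $\omega$-categorical groups are nilpotent. Macpherson \cite{Mac} proved that $\omega$-categorical NSOP groups are nilpotent-by-finite. Krupi\'nski \cite{Kru} conjectured the same under NIP, and proved it for NIP groups with finitely satisfiable generics. Dobrowolski and Wagner \cite{DoW} treated $\omega$-categorical groups of finite burden and $\omega$-categorical \NTP{} rings.

\subsection{Results}
We prove $(\dagger)$ in the three categories, for \NTP{} and for the whole $k$-NIP hierarchy.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $A$ be a uniformly locally nilpotent ring, Lie ring or group. If $A$ is \NTP, or $k$-NIP for some $k$, then $A$ is nilpotent.
\end{theorem*}

This applies to all rings of bounded nilexponent, all $n$-Engel Lie rings and all locally nilpotent $n$-Engel groups (Corollary \ref{cor:three}). Uniformity cannot be dropped, since there are dp-minimal commutative nilrings which are not nilpotent \cite[Section 3.1]{DDT}. We also show that \BS{} rings of bounded nilexponent are nilpotent (Theorem \ref{thm:BS}), and we prove Krupi\'nski's conjecture, with NIP weakened to \NTP{} or to $k$-NIP (Corollary \ref{cor:omega}).

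The three categories are handled together, by reduction to a finite group or Lie ring $H$ acting on a finite abelian group $V$. Finiteness allows us to choose elements of $H$ at random, so that each of them is generic over everything built from the others. The terms of the upper central series of $V$ are defined by formulas of growing length. We therefore replace them by centralizers of elements lying deep in the lower central series of $H$.

\subsection{The case of NIP nilrings}
To show how uniform local nilpotency can be used directly, we give a short proof of the main theorem of \cite{DDT}. Let $R$ be an NIP ring of bounded nilexponent, let $x_0x_1\cdots x_{s+1}\neq0$, and put $X=\{x_1,\dots,x_s\}$. Take $Y\subseteq X$ minimal such that $uYv=0$ implies $uXv=0$ for all $u,v\in R$. By minimality, for each $y\in Y$ there are $u_y,v_y$ such that $y$ is the only $x\in Y$ with $u_yxv_y\ne0$. The sums of subsets of $Y$ then shatter the pairs $(u_y,v_y)$, so NIP bounds $|Y|$. We may now replace $x_1,\dots,x_s$ one at a time by elements of $Y$, keeping the product nonzero. Hence $s$ is at most the class of the subring generated by $Y$, which is bounded.

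\subsection*{Notations and conventions}
Rings are associative and need not have a unit. Commutators are left-normed and operators act on the right. The lower central series is $A=\gamma_1(A)\geq\gamma_2(A)\geq\cdots$, where $\gamma_j(A)=A^j$ for a ring. We put $[m]=\{1,\dots,m\}$. For subgroups $D,E$ of an abelian group, $[E:D]$ stands for $[E:E\cap D]$. This index increases with $E$, and $[E:D']\le[E:D][D:D']$. Unless stated otherwise, random elements of a finite set are uniform and independent.

\section{Finite modules and chain conditions}

\subsection{Tame theories}
We use the finitary forms of the definitions, which follow from the usual ones by compactness. A theory is \NTP{} if for each formula $\varphi(x,y)$ there is $m$ such that no array $(b_{i,p})_{i,p\in[m]}$ has both of the following properties:
\begin{itemize}
\item for each $i$, the formulas $\varphi(x,b_{i,p})$, $p\in[m]$, are pairwise inconsistent;
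\item for each $\pi:[m]\to[m]$, the set $\{\varphi(x,b_{i,\pi(i)})\mid i\in[m]\}$ is consistent.
\end{itemize}
It is \emph{$k$-NIP} if for each $\varphi(x;y_1,\dots,y_k)$ there is $m$ such that, for any $(b_{i,p})_{i\in[k],p\in[m]}$, some subset of $[m]^k$ is not of the form $\{\nu\mid\varphi(a;b_{1,\nu_1},\dots,b_{k,\nu_k})\}$. All variables may be tuples, and $1$-NIP is NIP.

\subsection{Uniform modules}
Until the end of Section \ref{sec:kNIP}, $H$ is a finite group or a finite Lie ring, and modules are finite right $H$-modules, written additively. In the Lie case, subgroups and normal subgroups of $H$ are to be read as subrings and ideals. For $a\in H$, let $\hat a$ be the operator $a-1$ in the group case, and the operator $a$ in the Lie case. An \emph{$s$-product} is an operator $\hat a_1\cdots\hat a_s$ with $a_i\in H$.

A module $V$ has two increasing chains of submodules:
\begin{align*}
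Z_j=Z_j(V)&=\{v\mid vw=0\text{ for every $j$-product }w\}\qquad(j\ge0),\\
C_j=C_j(V)&=\{v\mid v\hat z=0\text{ for every }z\in\gamma_j(H)\}\qquad(j\ge1).
\end{align*}
The first is the upper central series of $V$, and $Z_{i+j}/Z_j=Z_i(V/Z_j)$. The three subgroups lemma, or the Jacobi identity, gives $Z_j\le C_j$. The \emph{height} of $V$ is the least $j$ with $Z_j=V$. For $P\le H$, the \emph{$P$-height} of $V$ is its height as a $P$-module, and $v\langle P\rangle$ is the $P$-submodule generated by $v$.

For $u\in V$, the set $\{a\in H\mid u\hat a=0\}$ is a subgroup. Consequently,
\begin{equation}\label{eq:half}
\text{if $u\notin C_j$, then $u\hat z\neq0$ for at least half of the elements $z\in\gamma_j(H)$.}
\end{equation}

\begin{definition}
Let $f:\mathbb N\to\mathbb N$ be nondecreasing. A module $V$ is \emph{$f$-uniform} if it has finite height and $|v\langle P\rangle|\le f(d)$ for all $v\in V$ and all $d$-generated $P\le H$.
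\end{definition}

This property passes to submodules, to quotients, and to subgroups of $H$. It implies that $V$ has $P$-height at most $f(d)$ when $P$ is $d$-generated.

\subsection{Two chain conditions}
The first condition is a finitary form of the chain condition of Chernikov, Kaplan and Simon \cite{CKS} for \NTP{} groups.

\begin{definition}\label{def:thin}
Let $m,m'\ge2$. A family of subgroups of $V$ is \emph{$m$-thin} if for all $K_1,\dots,K_m$ in the family there is $i$ with $[\bigcap_{l\ne i}K_l:K_i]<m$. The module $V$ is \emph{$(m,m')$-thin} if the family $\{\ker\hat a\mid a\in H\}$ is $m$-thin and the family
\[
\{\ker(\hat a\hat z_1)\cap\dots\cap\ker(\hat a\hat z_{m-1})\mid a,z_1,\dots,z_{m-1}\in H\}
\]
is $m'$-thin.
\end{definition}

The second is a form of Hempel's chain condition \cite{Hempel16} for $k$-NIP groups.

\begin{definition}
A \emph{word of length $\ell$} over $H$ is a formal product of at most $\ell$ factors $\hat a$ or $1+\hat a$ with $a\in H$. These elements $a$ are its \emph{letters}. An \emph{$s$-grid of length $\ell$ and width $m$} is an array $(T_{i,p})_{i\in[s],p\in[m]}$ of words of length $\ell$. For $\nu\in[m]^s$ put $T_\nu=T_{1,\nu_1}\cdots T_{s,\nu_s}$. A vector $v\in V$ \emph{isolates} the point $\eta\in[m]^s$ if
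\[
vT_\eta\ne0\qquad\text{and}\qquad vT_\nu=0\text{ for all }\nu\ne\eta.
\]
The grid is \emph{free} on $V$ if every point is isolated by some vector of $V$.
\end{definition}

Note that words preserve submodules, and that a point which is isolated remains so in any subgrid containing it.

\section{The \texorpdfstring{NTP$_2$}{NTP2} case}

In this section we bound the height of a thin uniform module. We first check that a random operator does not move a vector far down the upper central series.

\begin{lemma}\label{lm:random}
Let $V$ be $f$-uniform.
\begin{enumerate}
\item If $u\notin Z_{j+f(q)}$ and $a\in H$ is random, then $u\hat a\in Z_j$ with probability less than $1/q$.
\item Let $E$ be a subgroup of $V$ with $[E:Z_{j+sf(sn^2)}]\ge n$. For random $a_1,\dots,a_s\in H$, we have $[E\hat a_1\cdots\hat a_s:Z_j]\ge n$ with probability at least $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
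(1) Passing to $V/Z_j$, assume $j=0$. Suppose that $S=\{a\mid u\hat a=0\}$ has index at most $q$, and let $P$ be generated by representatives of its right cosets. We claim that $u\langle H\rangle=u\langle P\rangle$. For groups this follows from $H=SP$. For Lie rings we have $H=S+P$, and we show $u\hat a_1\cdots\hat a_s\in u\langle P\rangle$ by induction on $s$. This is clear if $a_s\in P$. If $a_s\in S$, move $\hat a_s$ to the front, where it kills $u$; each transposition adds a term with $s-1$ factors. Thus $|u\langle H\rangle|\le f(q)$, so $u\in Z_{f(q)}$, a contradiction.

(2) Take $n$ vectors of $E$ which are distinct modulo $Z_{j+sf(sn^2)}$. By $s$ applications of (1) with $q=sn^2$, each of their $\binom n2$ differences is sent into $Z_j$ with probability less than $1/n^2$.
\end{proof}

The next lemma replaces $Z_j$ by a subgroup defined by $m-1$ equations, whatever the value of $j$. The induction along the lower central series, here and in Corollary \ref{cor:bryant}, is in the spirit of Bryant's work on iterated centralizers \cite{Bryant}.

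\begin{lemma}\label{lm:Dj}
Let $V$ be $f$-uniform and suppose that $\{\ker\hat a\mid a\in H\}$ is $m$-thin. For each $j\ge1$ there are $z_1,\dots,z_{m-1}\in\gamma_j(H)$ such that $D_j=\bigcap_l\ker\hat z_l$ satisfies
\[
Z_j\le D_j\qquad\text{and}\qquad[D_j:Z_{j'}]\le\beta_j,
\]
where the integers $j'\ge j$ and $\beta_j$ depend only on $f$, $m$ and $j$.
\end{lemma}

\begin{proof}
Choose the $z_l$ so that $|D_j|$ is minimal. Clearly $Z_j\le C_j\le D_j$. Let $z_m\in\gamma_j(H)$ and put $K_l=\ker\hat z_l$ for $l\in[m]$. By minimality, $[\bigcap_{l\ne i}K_l:K_i]\ge[D_j:K_m]=|D_j\hat z_m|$ for every $i$. Thinness therefore gives
\begin{equation}\label{eq:rank}
|D_j\hat z|<m\quad\text{for all }z\in\gamma_j(H).
\end{equation}

In the rest of the proof, ``bounded'' means bounded in terms of $f$, $m$ and $j$. Let $n=f(m)$. We show by induction on $j$ that $|D_jw|$ is bounded for all $n^{j-1}$-products $w$. Lemma \ref{lm:random}(2), used with $Z_0=0$, then provides $j'$ and $\beta_j$. The case $j=1$ is \eqref{eq:rank}. Assume the statement for $j$, let $z_1,\dots,z_{m-1}$ define $D_j$, and put $E=D_{j+1}$.

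Let $T,T'$ be products of boundedly many operators $\hat b$, and let $a\in H$. As $\gamma_{j+1}(H)$ is normal, the operator $T(\hat a\hat z_l-\hat z_l\hat a)T'$ is a sum of boundedly many operators $\hat xT''$ with $x\in\gamma_{j+1}(H)$ and $T''\in\operatorname{End}(V)$. Indeed, for groups, expand $T$ as a signed sum of group elements $g$ and use
\[
g(az-za)=(gaza^{-1}z^{-1}g^{-1}-1)\,gza.
\]
For Lie rings, use $\hat b\hat x=\hat x\hat b+\widehat{[b,x]}$ repeatedly. By \eqref{eq:rank} and the inequality $|E(T_1+T_2)|\le|ET_1|\,|ET_2|$, the image of $E$ under such a sum is bounded. So moving a factor $\hat z_l$ inside a product of bounded length changes the size of the image of $E$ by a bounded factor.

We now prove by descending induction on $i\le n$ that $|Epw|$ is bounded whenever $p$ is a product of $i$ operators among the $\hat z_l$ and $w$ is an $(n-i)n^{j-1}$-product. For $i=n$ we have $p=0$ by uniformity. For $i<n$, write $w=w_1w_2$ with $w_2$ an $n^{j-1}$-product. Each $|Ep\hat z_lw_1|$ is bounded by the case $i+1$, hence so is each $|Epw_1\hat z_l|$. Thus $[Epw_1:D_j]$ is bounded, and so is
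\[
|Epw|\le[Epw_1:D_j]\,|D_jw_2|.
\]
The case $i=0$ is the statement for $j+1$.
\end{proof}

We can now show that a fixed number of random elements of $H$ control $V$ at many levels at once. The symmetry between these elements plays the part that generic stability plays in \cite{Kru}.

\begin{theorem}\label{thm:thin}
The height of an $f$-uniform $(m,m')$-thin module is bounded in terms of $f$, $m$ and $m'$.
\end{theorem}

\begin{proof}
Let $D_j$, $j'$ and $\beta_j$ be as in Lemma \ref{lm:Dj}, and let $q=4m'$. For $a\in H$ and $\bar a=(a_1,\dots,a_q)\in H^q$, put
\[
K_j(a)=\{v\mid v\hat a\in D_j\},\qquad E_j(\bar a)=K_j(a_1)\cap\dots\cap K_j(a_q).
\]
Let $j^*=j'+f((m'\beta_j)^2)$. Call $j$ \emph{good} for $\bar a$ if $[E_j(\bar a):Z_{j^*}]<m'\beta_j$.

Fix $j$ and take $a_0,a_1,\dots,a_q$ at random. The $K_j(a)$ form an $m'$-thin family, so fewer than $m'$ indices $i$ satisfy $[\bigcap_{l\ne i}K_j(a_l):K_j(a_i)]\ge m'$. By symmetry, the event
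\begin{equation}\label{eq:essential}
[E_j(\bar a):K_j(a_0)]=[E_j(\bar a)\hat a_0:D_j]\ge m'
\end{equation}
has probability less than $1/4$. If $j$ is not good for $\bar a$, then by Lemma \ref{lm:random}(2) at least half of the $a_0$ satisfy $[E_j(\bar a)\hat a_0:Z_{j'}]\ge m'\beta_j$, and this implies \eqref{eq:essential}. Hence $j$ is good for more than half of the tuples $\bar a$.

Let $n=f(q)$ and consider the first $2n$ terms of the sequence $1,1^*,1^{**},\dots$ By averaging, there is $\bar a$ for which $n$ of them, say $j_1<\dots<j_n$, are good. Put $j_{n+1}=j_n^*$, so that $j_s^*\le j_{s+1}$ for all $s$. These integers are bounded in terms of $f,m,m'$.

Let $(Y_s)$ be the upper central series of $V$ as a module for the subgroup generated by $\bar a$. Then $Y_0=0$ and $Y_n=V$. Since $Y_s\hat a_i\le Y_{s-1}$ and $Z_{j_s}\le D_{j_s}$, we get
\[
[Y_s:Z_{j_{s+1}}]\le[Y_s:E_{j_s}(\bar a)]\,[E_{j_s}(\bar a):Z_{j_s^*}]\le[Y_{s-1}:Z_{j_s}]^q\,m'\beta_{j_s}.
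\]
By induction, $|V/Z_{j_{n+1}}|$ is bounded. Therefore the height of $V$ is bounded.
\end{proof}

\section{The \texorpdfstring{$k$}{k}-NIP case}\label{sec:kNIP}

Fix $k\ge1$ and $f$ for this section. All constants may depend on them.

\begin{definition}
Let $\tau:\mathbb N\to\mathbb N_{\ge2}$. A module is \emph{$\tau$-tame} if it is $f$-uniform and, for every $\ell$, no $k$-grid of length $\ell$ and width $\tau(\ell)$ is free on it.
\end{definition}

Tameness passes to submodules and to subgroups of $H$, and it is preserved when $\tau$ increases. Our aim is to bound the height of a $\tau$-tame module.

\subsection{Random grids}
The following result allows us to contradict tameness by isolating one point at a time.

\begin{fact}[Erd\H os \cite{Erdos}]\label{fact:erdos}
Given $q$ and $\varepsilon>0$, if $m$ is large enough then every subset of $[m]^k$ of size at least $\varepsilon m^k$ contains a box $I_1\times\dots\times I_k$ with all $|I_i|=q$.
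\end{fact}

A \emph{random grid} is a grid drawn from some probability distribution, not necessarily the uniform one.

\begin{lemma}\label{lm:density}
\leavevmode
\begin{enumerate}
\item Given $\tau$, $\ell$ and $\varepsilon>0$, there is $m\geq 2$ such that for every $\tau$-tame module and every random $k$-grid of length $\ell$ and width $m$, some point is isolated with probability less than $\varepsilon$.
\item Given $\tau$, there is $\tau'\ge\tau$ such that $V/C_j$ is $\tau'$-tame for every $\tau$-tame $V$ and every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise some grid has at least $\varepsilon m^k$ isolated points, and Fact \ref{fact:erdos} gives a free subgrid of width $\tau(\ell)$.

(2) Take a $k$-grid of length $\ell$ which is free on $V/C_j$. Choose one random $z\in\gamma_j(H)$ and multiply each word of the last row on the right by $\hat z$. By \eqref{eq:half}, each point of the new grid is isolated in $V$ with probability at least $1/2$. So we may obtain $\tau'(\ell)$ from (1), applied to $\tau$, $\ell+1$ and $1/2$.
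\end{proof}

\subsection{The commutative case}
The next lemma extends the argument used for commutative rings in \cite{DDT}, where factors are deleted from a nonzero product.

\begin{lemma}\label{lm:sym}
Given $\tau$, there is $r\ge2$ with the following property. Let $V$ be $\tau$-tame, let $v\in V$ and $X\subseteq H$, and let $T$ be a word of length $1$, possibly empty. If the map
\[
F(a_1,\dots,a_s)=v\hat a_1\cdots\hat a_sT
\]
is symmetric and not identically zero on $X^s$, then $s<r$.
\end{lemma}

\begin{proof}
Let $n=f(1)$, $m=\tau(2)$ and $r=kmn^2$, and suppose $s\ge r$. Among the tuples in $X^s$ on which $F$ is nonzero, choose one for which the sum of the squares of the multiplicities of the entries is largest. Since $\hat a^n=0$ for all $a$, every multiplicity is less than $n$. Hence there are $km$ distinct entries $b_{i,p}$, $i\in[k]$, $p\in[m]$, with the same multiplicity $\mu$.

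Put $T_{i,p}=\hat b_{i,p}$ for $i<k$, and $T_{k,p}=\hat b_{k,p}T$. For $\eta\in[m]^k$, delete one occurrence of each $b_{i,\eta_i}$ from the tuple, and let $v_\eta$ be the image of $v$ under the product of the remaining operators. Then $v_\eta T_\eta\neq0$. In general $v_\eta T_\nu$ is a value of $F$, on a tuple in which a pair of multiplicities $(\mu,\mu)$ has become $(\mu-1,\mu+1)$ for each $i$ with $\nu_i\ne\eta_i$. By maximality this value is zero when $\nu\ne\eta$. So the grid is free, a contradiction.
\end{proof}

\begin{corollary}\label{cor:bryant}
If $V$ is $\tau$-tame, then $Z_j\le C_j\le Z_{r^j}$ for all $j\ge1$.
\end{corollary}

\begin{proof}
We have $C_1=Z_1$. Assume $C_j\le Z_{r^j}$. On $C_{j+1}$, the operators $\hat z$ with $z\in\gamma_j(H)$ commute with every $\hat a$. By Lemma \ref{lm:sym}, any product of $r$ of them vanishes on $C_{j+1}$. Suppose that $u\in C_{j+1}$ is killed by all products of $i+1$ of them. Then every $u\hat z_1\cdots\hat z_i$ lies in $C_j$. So for any $r^j$-product $w$, the vector $uw$ is killed by all products of $i$ of them. Repeating this $r$ times gives $C_{j+1}\le Z_{r^{j+1}}$.
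\end{proof}

\subsection{Random words and deep elements}
With $r$ as in Lemma \ref{lm:sym}, a \emph{random word} is
\[
g=(1+\hat a_1)\cdots(1+\hat a_r),\qquad a_1,\dots,a_r\in H\text{ random}.
\]
In the group case, $g$ acts as a uniformly distributed element of $H$.

\begin{lemma}\label{lm:word}
Given $\tau$, there is $\delta>0$ with the following property. Let $V$ be $\tau$-tame, $u\in V$ and $y\in H$. If $\hat y$ does not vanish on $u\langle H\rangle$, then a random word $g$ satisfies $ug\hat y\ne0$ with probability at least $\delta$.
\end{lemma}

\begin{proof}
Suppose that $H$ is a group. Let $m=\tau(2)$, and assume that the probability is less than $m^{-2k}$. Fix $b\in H$ with $ub\hat y\ne0$. Choose random $b_{i,p}\in H$ for $i\in[k]$, $p\in[m]$, and put $b_\nu=b_{1,\nu_1}\cdots b_{k,\nu_k}$ and $v_\eta=ubb_\eta^{-1}$. Then $v_\eta b_\eta\hat y\neq0$. If $\nu\ne\eta$, then $bb_\eta^{-1}b_\nu$ is uniformly distributed, since some $b_{i,\nu_i}$ occurs in it exactly once. There are fewer than $m^{2k}$ such pairs, so for some choice of the $b_{i,p}$ we have $v_\eta b_\nu\hat y=0$ whenever $\nu\ne\eta$. This is a free grid of length $2$ and width $m$, a contradiction.

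Suppose that $H$ is a Lie ring. Let $s\ge0$ be least such that $u\hat a_1\cdots\hat a_s\hat y$ is not identically zero on $H^s$. By minimality this map is symmetric, so $s<r$ by Lemma \ref{lm:sym}. Taking $a_{s+1}=\dots=a_r=0$ shows that $(a_1,\dots,a_r)\mapsto ug\hat y$ is not identically zero. This map is affine in each variable. A nonzero affine map between finite abelian groups vanishes on at most half of its domain. By induction on the number of variables, $ug\hat y\ne0$ with probability at least $2^{-r}$.
\end{proof}

From now on, given $\tau$, we take $\tau'$ from Lemma \ref{lm:density}(2), and we take $r$, $\delta$ and the random words to be \emph{those associated with $\tau'$}. If $V$ is $\tau$-tame, Corollary \ref{cor:bryant} and Lemma \ref{lm:word} then apply both to $V$ and to every $V/C_j$.

\begin{definition}
A \emph{random $t$-deep element} of $H$ is obtained as follows. Choose $t2^t$ random elements of $H$, let $P$ be the subgroup they generate, and choose a random element of $\gamma_t(P)$.
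\end{definition}

Let $H_0$ be a normal subgroup which does not contain $\gamma_t(H)$. Then
\begin{equation}\label{eq:deep}
\text{a random $t$-deep element lies outside $H_0$ with probability at least $1/4$.}
\end{equation}
To see this, let $(\zeta_i)$ be the upper central series of $H/H_0$, and let $a_1,\dots,a_t$ be random in $H/H_0$. We have $a_1\notin\zeta_{t-1}$ with probability at least $1/2$. If $x\notin\zeta_i$ with $i\ge1$, then $[x,a]\notin\zeta_{i-1}$ for at least half of the $a$. So $[a_1,\dots,a_t]$ is nontrivial with probability at least $2^{-t}$. Hence $\gamma_t(P)\le H_0$ with probability at most $(1-2^{-t})^{2^t}<1/2$, and \eqref{eq:deep} follows.

The point of the next lemma is that $d$ depends neither on $t$ nor on $j$.

\begin{lemma}\label{lm:faithful}
Given $\tau$, there is $d\geq 1$ such that for all $t,j\ge1$ there is $j^*>j$ with the following property. If $V$ is $\tau$-tame and $y_1,\dots,y_d$ are independent random $t$-deep elements, then with probability at least $1/2$,
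\[
\text{every submodule $U\not\le C_{j^*}$ satisfies $U\hat y_i\not\subseteq C_j$ for some $i\in[d]$.}\tag{$*_j$}
\]
\end{lemma}

\begin{proof}
Put $j^+=r^t+r^j$, and let $u\notin C_{j^+}$. The image of $u$ does not lie in $C_t(V/C_j)$, since otherwise Corollary \ref{cor:bryant}, applied to $V/C_j$ and to $V$, would give $u\in Z_{j^+}\le C_{j^+}$. So the kernel of the action of $H$ on the submodule of $V/C_j$ generated by $u$ does not contain $\gamma_t(H)$. Let $g$ be a random word and $y$ a random $t$-deep element. By \eqref{eq:deep} and Lemma \ref{lm:word},
\begin{equation}\label{eq:step}
\text{if $u\notin C_{j^+}$, then $ug\hat y\notin C_j$ with probability at least $\delta/4$.}
\end{equation}

Let $j^*$ be the image of $j$ under $k$ iterations of $j\mapsto j^+$. Let $m$ be given by Lemma \ref{lm:density}(1) for $\tau'$, $\ell=r+1$ and $\varepsilon=\frac12(\delta/4)^k$, and put $d=k(m-1)$. Form a random $k$-grid of width $m$ with independent entries $T_{i,p}=g_{i,p}\hat y_{i,p}$, where $g_{i,p}$ is a random word and $y_{i,p}$ a random $t$-deep element.

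Suppose that $(*_j)$ fails with probability greater than $1/2$, and fix $\eta\in[m]^k$. With probability greater than $1/2$, there is a submodule $U\not\le C_{j^*}$ which is mapped into $C_j$ by each of the $d$ operators $\hat y_{i,p}$ with $p\ne\eta_i$. Choose $U$ and $u\in U\setminus C_{j^*}$ as functions of these $d$ elements. Then $uT_\nu\in C_j$ for all $\nu\ne\eta$. The entries $T_{i,\eta_i}$ are independent of $u$, so $k$ applications of \eqref{eq:step} give $uT_\eta\notin C_j$ with conditional probability at least $(\delta/4)^k$. Thus every point is isolated in $V/C_j$ with probability at least $\varepsilon$, contrary to the choice of $m$.
\end{proof}

\subsection{Building a grid}
We now construct a grid one row at a time. The new row will consist of words $g_p\hat y\hat z$, where the factor $\hat z$ lets us work modulo some $C_j$. To isolate a point with last coordinate $p_0$, we find a small module $W$ which is invariant under the $g_p$ with $p\ne p_0$. Its height will be large enough to carry the earlier rows, and small enough for $\hat y$ to kill it. The remaining word $g_{p_0}$ is independent of $W$, and moves it out of the kernel of $\hat y$. Since $W$ varies with $p_0$, the distribution of the earlier rows must not depend on the module.

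\begin{proposition}\label{prop:grid}
Given $s\ge0$ and $\tau$, there are $\ell$ and $\varepsilon>0$ such that for every $m$ there is $N\geq 1$ with the following property. Over every $H$ there is a random $s$-grid of length $\ell$ and width $m$ such that, in every $\tau$-tame $H$-module of height at least $N$, each point is isolated with probability at least $\varepsilon$.
\end{proposition}

\begin{proof}
We use induction on $s$, for all $\tau$ at once. A $0$-grid has one point, which is isolated by any nonzero vector, so $N=1$ works for $s=0$. Assume the result for $s$, and let $\tau$ and $m$ be given. Let $\ell'$ and $\varepsilon'$ be the constants for $s$ and $\tau'$, and let $t$ be the corresponding value of $N$ for the width $m$. Take $d$ and $j\mapsto j^*$ from Lemma \ref{lm:faithful}, for $\tau$ and this $t$. Put
\[
d'=dt2^t+rm,\qquad L=4f(d'),\qquad j_1=1,\qquad j_{\lambda+1}=j_\lambda^*,\qquad N=r^{j_{L+1}}+1.
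\]

\smallskip\noindent\emph{The grid.} Make the following choices, independently except as indicated.
\begin{enumerate}
\item[(a)] Choose random $t$-deep elements $y_1,\dots,y_d$. Let $P$ be generated by all the $dt2^t$ elements used to produce them, so that $y_i\in\gamma_t(P)$.
\item[(b)] Given $P$, choose an $s$-grid $(T_{i,p})$ over $P$ with the distribution provided by the induction hypothesis for $\tau'$.
\item[(c)] Choose random words $g_1,\dots,g_m$ over $H$.
\item[(d)] Choose a random $\iota\in[d]$, and put $y=y_\iota$.
\item[(e)] Choose a random $\lambda\in[L]$, and then a random $z\in\gamma_{j_\lambda}(H)$.
\end{enumerate}
Add the row $T_{s+1,p}=g_p\hat y\hat z$. The resulting grid has length $\ell=\max(\ell',r+2)$.

Let $V$ be $\tau$-tame of height at least $N$, so that $V\neq C_{j_{L+1}}$ by Corollary \ref{cor:bryant}. Fix a point $(\eta,p_0)\in[m]^s\times[m]$. We reveal the random choices in three stages.

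\smallskip\noindent\emph{First stage.} Reveal (a), the words $g_p$ for $p\ne p_0$, and $\lambda$. Let $Q$ be generated by $P$ and the letters of these words; it is $d'$-generated. Choose $w\in V$ and $i_0\in[d]$ so that the least $j$ with $w\hat y_{i_0}\in C_j$ is as large as possible. Make this choice as a function of (a) alone, and put $M=w\langle Q\rangle$. Then $|M|\le f(d')$ and $M$ does not depend on $\lambda$. As the $C_j$ form a chain, with probability at least $3/4$ we have
\begin{equation}\label{eq:gap}
M\cap C_{j_\lambda}=M\cap C_{j_{\lambda+1}}.
\end{equation}
By Lemma \ref{lm:faithful}, with probability at least $1/4$ both \eqref{eq:gap} and $(*_{j_\lambda})$ hold. Assume that they do, and put $C=C_{j_\lambda}$ and $\overline M=(M+C)/C$.

Applying $(*_{j_\lambda})$ to $U=V$ shows that $V\hat y_i\not\subseteq C$ for some $i$. Hence $w\hat y_{i_0}\notin C$, by the choice of $w$ and $i_0$. Since $y_{i_0}\in\gamma_t(P)$, the $P$-height of $\overline M$ is greater than $t$. Consider the upper central series of $\overline M$ as a $Q$-module. As $P\le Q$, the $P$-height grows by at most one from each term to the next. So some term $W$ has $P$-height exactly $t$. In particular $\gamma_t(P)$ acts trivially on the $Q$-module $W$, and therefore
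\begin{equation}\label{eq:kill}
Wg_p\hat y_i=0\qquad\text{for all }p\ne p_0\text{ and }i\in[d].
\end{equation}

\smallskip\noindent\emph{Second stage.} Reveal (b). The $P$-module $W$ is a $P$-submodule of $V/C$, so it is $\tau'$-tame. It has height $t$ and was determined at the first stage. By the induction hypothesis, with conditional probability at least $\varepsilon'$ there is $v\in M$ whose image lies in $W$ and isolates $\eta$ there. Assume this, and put $u=vT_\eta$. Then $u\in M\setminus C$, so $u\notin C_{j_{\lambda+1}}$ by \eqref{eq:gap}. By $(*_{j_\lambda})$, there is $i$ such that $u\langle H\rangle\hat y_i\not\subseteq C$.

\smallskip\noindent\emph{Third stage.} Reveal $\iota$, $g_{p_0}$ and $z$, in this order. We have $\iota=i$ with probability $1/d$. In that case $ug_{p_0}\hat y\notin C$ with probability at least $\delta$, by Lemma \ref{lm:word} in $V/C$. In that case, finally, \eqref{eq:half} shows that with probability at least $1/2$,
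\[
vT_\eta T_{s+1,p_0}=ug_{p_0}\hat y\hat z\neq0.
\]
Now let $(\nu,p)\ne(\eta,p_0)$. If $\nu\ne\eta$, then $vT_\nu\in C$. If $p\ne p_0$, then \eqref{eq:kill} applies, because the image of $vT_\nu$ lies in $W$. In both cases $vT_\nu g_p\hat y$ lies in $C$, and is killed by $\hat z$.

Thus $(\eta,p_0)$ is isolated with probability at least $\varepsilon=\varepsilon'\delta/(8d)$. Neither $\varepsilon$ nor $\ell$ depends on $m$.
\end{proof}

\begin{theorem}\label{thm:tame}
The height of a $\tau$-tame module is bounded in terms of $k$, $f$ and $\tau$.
\end{theorem}

\begin{proof}
Take $\ell$ and $\varepsilon$ from Proposition \ref{prop:grid} with $s=k$, then $m$ from Lemma \ref{lm:density}(1), and then $N$ from Proposition \ref{prop:grid}. No $\tau$-tame module can have height at least $N$.
\end{proof}

\section{Nilrings, Engel Lie rings and groups}

\subsection{Reduction to finite modules}
We need two classical facts.

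\begin{fact}\label{fact:local}
Rings satisfying $x^n=0$, $n$-Engel Lie rings and locally nilpotent $n$-Engel groups are uniformly locally nilpotent.
\end{fact}

Local nilpotency is due to Levitzki \cite{Lev} for rings and to Zelmanov \cite{Z90,Z91} for Lie rings; it becomes uniform when applied to the free objects. For groups, finitely generated residually nilpotent $n$-Engel groups are nilpotent (see \cite{BM}), and one applies this to the largest residually nilpotent quotient of a free $n$-Engel group.

\begin{fact}\label{fact:exponent}
Let $A$ be a uniformly locally nilpotent ring, Lie ring or group. There are $c,e\geq 1$ such that, for every finitely generated $B\le A$, the term $\gamma_c(B)$ is finite of exponent dividing $e$. For rings and Lie rings this refers to the additive exponent.
\end{fact}

\begin{proof}
For some $n$, the structure $A$ satisfies $x^n=0$ or is $n$-Engel. For groups, Burns and Medvedev \cite{BM} prove that a finitely generated nilpotent $n$-Engel group is an extension of a finite group of $n$-bounded exponent by a group of $n$-bounded class. Otherwise, let $F$ be the free ring or Lie ring of countable rank for the identity in question. Then $F\otimes\mathbb Q$ satisfies the same identity, so it is nilpotent by \cite{Higman} or \cite{Z88}. Hence, for some $c$, the product of $c$ free generators has finite additive order $e$, and $e\gamma_c(A)=0$. Finally, $B$ is finitely generated and nilpotent, so its additive group is finitely generated.
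\end{proof}

Fix such an $A$. To each finitely generated $B\le A$ we attach a finite $H$ and an $H$-module $V$.
\begin{itemize}
\item For a ring, $V=B^c$, and $H$ is the Lie ring of right multiplications of $V$ by elements of $B$. Here $v\hat a=va$.
\item For a Lie ring, $V=\gamma_c(B)$ and $H=B/C_B(V)$. Here $v\hat a=[v,a]$.
\item For a group, $V$ is maximal among the abelian normal subgroups of $B$ contained in $\gamma_c(B)$, and $H=B/C_B(V)$ acts by conjugation. Here $v\hat a=[v,a]$.
\end{itemize}
We call these the \emph{modules of $A$}.

\begin{lemma}\label{lm:reduction}
There is $f$ such that all the modules of $A$ are $f$-uniform. If their heights are bounded, then $A$ is nilpotent.
\end{lemma}

\begin{proof}
Each $V$ has finite height because $B$ is nilpotent. Let $\kappa(d)$ be the largest class of a $d$-generated substructure of $A$. If $P$ is generated by $a_1,\dots,a_d$, then $v\langle P\rangle$ is additively generated by the vectors $v\hat a_{i_1}\cdots\hat a_{i_s}$ with $s<\kappa(d+1)$. As $eV=0$, we may take $f(d)=e^{(d+1)^{\kappa(d+1)}}$.

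Suppose that $V$ has height at most $N$, with $N\geq1$. For rings and Lie rings, $\gamma_{c+N}(B)=0$. For groups, $V$ is its own centralizer in $\gamma_c(B)$. Otherwise this centralizer, taken modulo $V$, would meet the centre of $B/V$ nontrivially, and we could enlarge $V$. Since $V=Z_N\le C_N$, the subgroup $\gamma_N(B)$ centralizes $V$. So $\gamma_{c+N}(B)\le V$ and $\gamma_{c+2N}(B)=1$. In each case the class of $B$ is bounded independently of $B$.
\end{proof}

\subsection{Nilpotency}

\begin{theorem}\label{thm:main}
Let $A$ be a uniformly locally nilpotent ring, Lie ring or group. If $A$ is \NTP, or $k$-NIP for some $k$, then $A$ is nilpotent.
\end{theorem}

\begin{proof}
Let $V$ be a module of $A$. Lifting elements of $H$ to $B$, every word acts on $V$ by a term of $A$ with parameters. This term depends only on the \emph{shape} of the word, that is, on the sequence of types $\hat a$ or $1+\hat a$ of its factors.

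Suppose that $A$ is \NTP. In each of the two families of Definition \ref{def:thin}, the subgroups are the kernels of homomorphisms $v\mapsto\theta(v,\bar a)$ from $V$ to a power of $V$, for a fixed tuple of terms $\theta$. Suppose that $K_1,\dots,K_q$, with parameters $\bar a_1,\dots,\bar a_q$, show that the family is not $q$-thin. For each $i$, choose $v_{i,1},\dots,v_{i,q}\in\bigcap_{l\ne i}K_l$ distinct modulo $K_i$. The formulas
\[
\theta(x,\bar a_i)=\theta(v_{i,p},\bar a_i)\qquad(i,p\in[q])
\]
are pairwise inconsistent for fixed $i$, and each path $\pi$ is realized by $\sum_iv_{i,\pi(i)}$. So $q$ is bounded in terms of $A$ and $\theta$. We obtain first $m$, and then $m'$, such that all the modules of $A$ are $(m,m')$-thin. We conclude by Theorem \ref{thm:thin} and Lemma \ref{lm:reduction}.

Suppose that $A$ is $k$-NIP. Words of length $\ell$ have fewer than $2^{\ell+1}$ shapes. So a free $k$-grid of length $\ell$ and width $2^{\ell+1}q$ has a free subgrid of width $q$ in which the shape is constant along each row. Let $v_\eta$ isolate $\eta$ in this subgrid. For $I\subseteq[q]^k$, put $v_I=\sum_{\eta\in I}v_\eta$. Then
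\[
v_IT_\nu\ne0\iff\nu\in I.
\]
For a given $\ell$, the left-hand side is expressed by one of finitely many formulas $\varphi(x;y_1,\dots,y_k)$. So $q$ is bounded in terms of $A$ and $\ell$, and there is $\tau$ such that all the modules of $A$ are $\tau$-tame. We conclude by Theorem \ref{thm:tame} and Lemma \ref{lm:reduction}.
\end{proof}

\begin{remark}\label{rk:qf}
Only quantifier-free formulas were used. Hence every uniformly locally nilpotent subgroup of an \NTP{} or $k$-NIP group is nilpotent, whether or not it is definable. The same holds for subrings of rings and of Lie rings.
\end{remark}

Fact \ref{fact:local} now gives the following.

\begin{corollary}\label{cor:three}
A ring of bounded nilexponent, an $n$-Engel Lie ring or a locally nilpotent $n$-Engel group is nilpotent if it is \NTP, or $k$-NIP for some $k$.
\end{corollary}

Recall from \cite{DDT} that a ring is \BS{} if, for some $q$, every finite set has the same right annihilator as one of its subsets of size at most $q$.

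\begin{theorem}\label{thm:BS}
A \BS{} ring of bounded nilexponent is nilpotent.
\end{theorem}

\begin{proof}
Consider a $1$-grid of width $m\ge2$ which is free on a module of the ring, with isolating vectors $v_1,\dots,v_m$. Each word acts as right multiplication by $b$ or by $1+b$, for some $b\in B$. Multiplication by $1+b$ is injective because $b$ is nilpotent, so it cannot occur in this grid. We thus have $b_1,\dots,b_m$ with $v_ib_l\ne0$ if and only if $i=l$. No proper subset of $\{v_1,\dots,v_m\}$ has the same right annihilator as the whole set, so $m\le q$. Theorem \ref{thm:tame} with $k=1$ and Lemma \ref{lm:reduction} finish the proof.
\end{proof}

\subsection{Countably categorical groups}
We use two structure theorems.

\begin{fact}[Wilson \cite{Wilson}, see also \cite{Apps}]\label{fact:wilson}
A countably infinite, $\omega$-categorical, characteristically simple group is one of the following:
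\begin{enumerate}
\item an elementary abelian $p$-group;
\item the group of continuous functions from the Cantor set to a finite nonabelian simple group $F$, or its subgroup of functions which are trivial at a given point;
\item a perfect $p$-group.
\end{enumerate}
\end{fact}

\begin{fact}[Archer, Macpherson \cite{AM}]\label{fact:AM}
A countable solvable $\omega$-categorical group which is not nilpotent-by-finite interprets the countable atomless Boolean algebra.
\end{fact}

The deduction below follows the plan of \cite{Kru}, where case (3) was the obstacle.

\begin{corollary}\label{cor:omega}
An $\omega$-categorical group which is \NTP, or $k$-NIP for some $k$, is nilpotent-by-finite.
\end{corollary}

\begin{proof}
We may assume that the group $G$ is countable. Indeed, if the countable model is nilpotent-by-finite, then its Fitting subgroup is nilpotent, of finite index and definable without parameters. Now $G$ has a finite series of characteristic subgroups with characteristically simple factors. These factors are interpretable in $G$, so Fact \ref{fact:wilson} applies to the infinite ones.

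An $\omega$-categorical $p$-group is uniformly locally finite, hence uniformly locally nilpotent. So Theorem \ref{thm:main} excludes case (3).

In case (2), the factor contains every finite power of $F$. Given $k\geq1$, choose $a_0,\dots,a_k\in F$ with $[a_0,\dots,a_k]\ne1$. In $F^{[m]^k}$, let $x_I$ equal $a_0$ on $I\subseteq[m]^k$, and let $b_{i,p}$ equal $a_i$ on $\{\nu\mid\nu_i=p\}$, both being trivial elsewhere. Then $[x_I,b_{1,\nu_1},\dots,b_{k,\nu_k}]\ne1$ if and only if $\nu\in I$, so the factor is not $k$-NIP. For $k=2$, the formulas $[x,b_{1,i}]=[x_{\{(i,p)\}},b_{1,i}]$, $i,p\in[m]$, show that it has \TP. So case (2) is excluded.

Thus every factor is finite or abelian. The intersection of the centralizers of the finite factors is a definable solvable subgroup of finite index. The atomless Boolean algebra is neither \NTP{} nor $k$-NIP, by the same two patterns with meets in place of commutators. We conclude by Fact \ref{fact:AM}.
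\end{proof}

\begin{remark}
It is conjectured in \cite{DDT} that NIP $n$-Engel groups are locally nilpotent. We do not prove this, since our method needs finite modules. By Fact \ref{fact:local} and Remark \ref{rk:qf}, every locally nilpotent subgroup of such a group is nilpotent. The conjecture is therefore equivalent to the nilpotency of NIP $n$-Engel groups.
\end{remark}

\end{document}
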